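# An elementary proof of the Guo–Tang theorem on generalized Hilbert operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Tang proved that the multiplier space $(\mathcal H(H^p),H^p)$ equals $H(p,\infty,1/p')$ for $1<p\le2$ and is strictly smaller for $p>2$. This disproved a conjecture of Galanopoulos, Girela, Peláez and Siskakis. We give a short proof of the whole theorem. It uses no multiplier theorem, no Riesz projection, no dyadic characterization of a function space, no Dirichlet-type embedding and no theorem on lacunary series. It also gives the norm equivalence with constants independent of $p$.

## 1. The theorem

Throughout, $1<p<\infty$ and $q=p/(p-1)$. We write $\|\cdot\|_p$ for the norms of $H^p$ and of $L^p(\mathbb T,m)$, where $m$ is normalized arc length. For $\varphi$ analytic in the unit disc $\mathbb D$, put $\varphi_r(z)=\varphi(rz)$ and

$$
T_\varphi f(z)=\int_0^1 f(t)\varphi(tz)\,dt,
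\qquad
A(\varphi)=\sup_{0\le r<1}(1-r)^{1/q}\|\varphi_r\|_p .
$$

Let $\|T_\varphi\|\in[0,\infty]$ be the norm of $T_\varphi$ on $H^p$.

The generalized Hilbert operator is $\mathcal H_g=T_{g'}$. The classical Hilbert operator $\mathcal H$ corresponds to $\varphi(z)=1/(1-z)$. The quantity $A(\varphi)$ is the norm of the space $H(p,\infty,1/q)$, and the mean Lipschitz space $\Lambda(p,1/p)$ consists of the $g$ with $A(g')<\infty$.

Give $\mathcal R_p=\mathcal H(H^p)$ the norm $\|\mathcal Hf\|_{\mathcal R_p}=\|f\|_p$. Let $\mathfrak M_p=(\mathcal R_p,H^p)$ be the space of Hadamard multipliers from $\mathcal R_p$ to $H^p$.

**Theorem.**

* **(a)** For every $1<p<\infty$, we have $A(\varphi)\le 10\,\|T_\varphi\|$.
* **(b)** For $1<p\le 2$, we have $\|T_\varphi\|\le 8\pi A(\varphi)$.
* **(c)** For $p>2$, the function $\Phi(z)=\sum_{j\ge2}2^{j/q}z^{2^j}$ satisfies $A(\Phi)<\infty$ and $\|T_\Phi\|=\infty$.

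Consequently,

$$
\mathfrak M_p=H(p,\infty,1/q)\quad(1<p\le2),
\qquad
\mathfrak M_p\subsetneq H(p,\infty,1/q)\quad(2<p<\infty),
$$

with equivalent norms in the first case and continuous inclusion in the second. The condition $g\in\Lambda(p,1/p)$ is always necessary for $\mathcal H_g$ to be bounded on $H^p$, and it is sufficient exactly when $p\le2$.

### Previous results

Galanopoulos, Girela, Peláez and Siskakis [3] proved necessity for all $p$ and sufficiency for $p\le2$. They conjectured sufficiency for $p>2$. Their proof of necessity uses smooth partial sums, the M. Riesz projection theorem and a dyadic description of $\Lambda(p,1/p)$. Guo and Tang [4, Theorems 3.3–3.5 and Corollary 3.6] reproved these results, introduced $\mathfrak M_p$, and found the counterexample $\Phi$.

Norrbo, Peláez and Wu [8] then characterized boundedness from $H^p$ to $H^2$. They deduced that for $p>2$ a symbol in $\Lambda(p,1/p)$ need not even give a bounded map into $H^1$. Ma [7] characterized boundedness on $H^p$ for $p>2$ by a vector-valued Carleson condition, using the Marcinkiewicz multiplier theorem and the Littlewood–Paley square function. These two papers prove more than (c), by longer arguments.

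Blasco [1] studied the operator with domain $L^p(0,1)$. I know that paper only through the accounts in [4] and [8].

### What is new

The qualitative statement is due to [3] and [4]. The contribution here is the proof, together with the absolute constants in (a) and (b). The constants in [3] and [4] are unspecified and are allowed to depend on $p$.

| Part | Ingredients in [4] | Ingredients here |
|---|---|---|
| (a) | Marcinkiewicz multiplier theorem, M. Riesz theorem, dyadic description of $H(p,\infty,\alpha)$, norm of the Dirichlet kernel | One integration by parts and Cauchy's formula |
| (b) | A derivative estimate, a Hilbert-type integral inequality, and the quoted embedding $\mathcal D^p_{p-1}\subset H^p$ | A change of variable, Parseval's identity and a truncation |
| (c) | The dyadic description, a quoted logarithmic integral estimate, Paley's theorem | Geometric series and Parseval's identity |

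The main new step is identity (3) below. It recovers $\varphi$ from the image of a single test function, up to an error of at most half the size of $\varphi$. Part (b) absorbs an error of half the size in a similar way.

## 2. Standard facts and the multiplier formulation

Let $P_r$ be convolution on $\mathbb T$ with the Poisson kernel $(1-r^2)/|1-r\zeta|^2$, which has mean $1$. The operator $P_r$ multiplies the $n$th Fourier coefficient by $r^{|n|}$. It is a contraction on each $L^s$, $1\le s\le\infty$, and is symmetric for the pairing $\langle u,h\rangle=\int u\bar h\,dm$. Since $P_t\varphi_r=\varphi_{tr}$, the norm $\|\varphi_r\|_p$ increases with $r$.

We also use the Fejér–Riesz inequality [2, Theorem 3.13], which is the usual reason that $T_\varphi$ is defined on $H^p$:

$$
\int_0^1|f(t)|^p\,dt\le\pi\|f\|_p^p,\qquad f\in H^p. \tag{1}
$$

Expanding $\varphi$ in its Taylor series gives

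$$
T_\varphi f(z)=\sum_{n\ge0}\widehat\varphi(n)\Big(\int_0^1t^nf(t)\,dt\Big)z^n=(\varphi*\mathcal Hf)(z). \tag{2}
$$

The moments $\int_0^1t^nf\,dt$ determine $f$, by the Weierstrass approximation theorem, so the norm of $\mathcal R_p$ is well defined. By (1), they are continuous functionals on $H^p$. The closed graph theorem therefore shows that $T_\varphi$ is bounded as soon as it maps $H^p$ into $H^p$.

Thus (2) says that $\varphi\in\mathfrak M_p$ exactly when $T_\varphi$ is bounded, and that $\|\varphi\|_{\mathfrak M_p}=\|T_\varphi\|$. The consequences stated in the theorem follow from (a), (b) and (c).

## 3. Proof of (a)

Assume $\|T_\varphi\|<\infty$. Fix $0\le r<1$ and put

$$
\delta=1-r,\qquad N=\lfloor 4/\delta\rfloor,\qquad
k(z)=\frac{\delta^2}{(1-rz)^2},\qquad U=T_\varphi(z^{N-1}k).
$$

Since $|k|\le1$ on $\mathbb T$, we have $\|k\|_p^p\le\|k\|_1=\delta^2/(1-r^2)\le\delta$. Hence $\|U\|_p\le\delta^{1/p}\|T_\varphi\|$.

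Differentiate under the integral sign and integrate by parts, using $k(1)=1$:

$$
NU(z)+zU'(z)=\int_0^1k(t)\,\frac{\partial}{\partial t}\big[t^N\varphi(tz)\big]\,dt
=\varphi(z)-\int_0^1k'(t)\,t^N\varphi(tz)\,dt. \tag{3}
$$

Take $L^p$ means over the circle $|z|=r$. Since $0\le k'\le2/\delta$ on $[0,1]$, Minkowski's inequality bounds the mean of the last integral by

$$
\frac{2}{\delta(N+1)}\|\varphi_r\|_p\le\frac12\|\varphi_r\|_p .
$$

Cauchy's formula gives $|(U')_r|\le P_r|U|/(1-r^2)$ on $\mathbb T$, so $\|(U')_r\|_p\le\|U\|_p/\delta$. Therefore

$$
\frac12\|\varphi_r\|_p\le\Big(N+\frac1\delta\Big)\|U\|_p\le5\,\delta^{-1/q}\,\|T_\varphi\|.
$$

This is (a). ∎

## 4. Proof of (b)

For $a\ge1$ and $0<t<1$, define

$$
Q_t=\tfrac12\big(P_{t^{1/2}}-t^aP_{t^{a+1/2}}\big).
$$

This operator is a contraction on $L^\infty(\mathbb T)$.

**Lemma.** For $2\le q<\infty$ and $h\in L^q(\mathbb T)$,

$$
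\int_0^1\|Q_th\|_q^q\,\frac{dt}{1-t}\le\frac a4\,\|h\|_q^q. \tag{4}
$$

*Proof.* The operator $Q_t$ multiplies $\widehat h(n)$ by $\frac12t^{|n|/2}(1-t^b)$, where $b=a(|n|+1)\ge1$. Since $(1-t^b)^2\le1-t^b\le b(1-t)$, we have

$$
\int_0^1t^{|n|}(1-t^b)^2\,\frac{dt}{1-t}\le\frac{b}{|n|+1}=a .
$$

Parseval's identity now gives (4) for $q=2$.

Let $q>2$. For $\lambda>0$, write $h=u+v$ with $|u|\le\lambda$ and $|v|=(|h|-\lambda)_+$. Then $(|Q_th|-\lambda)_+\le|Q_tv|$. The case $q=2$, applied to $v$, gives

$$
\int_0^1\!\!\int_{\mathbb T}(|Q_th|-\lambda)_+^2\,dm\,\frac{dt}{1-t}
\le\frac a4\int_{\mathbb T}(|h|-\lambda)_+^2\,dm .
$$

Multiply by $\lambda^{q-3}$ and integrate over $\lambda>0$. For $x\ge0$ we have $\int_0^\infty(x-\lambda)_+^2\lambda^{q-3}\,d\lambda=c_qx^q$ with $0<c_q<\infty$. Cancelling $c_q$ gives (4). ∎

Now let $p\le2$, so that $q\ge2$, and suppose $A=A(\varphi)<\infty$. For $0<\rho<1$ we have $A(\varphi_\rho)\le A$ and $T_{\varphi_\rho}f=(T_\varphi f)_\rho$. We may therefore assume that $\varphi$ is analytic in a neighbourhood of $\overline{\mathbb D}$.

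Take $h\in L^q(\mathbb T)$ with $\|h\|_q=1$, and consider the bounded function $G(t)=\langle\varphi_t,h\rangle$. Then

$$
\langle T_\varphi f,h\rangle=\int_0^1f(t)G(t)\,dt .
$$

By Hölder's inequality and (1), it suffices to show that $\|G\|_{L^q(0,1)}\le8A$.

Choose $a=2^q$ and put $\widetilde G(t)=t^aG(t^{a+1})$. Since $t^{aq}\le t^a$, the substitution $s=t^{a+1}$ gives

$$
\|\widetilde G\|_{L^q(0,1)}\le(a+1)^{-1/q}\|G\|_{L^q(0,1)}\le\tfrac12\|G\|_{L^q(0,1)}. \tag{5}
$$

On the other hand, $\varphi_t-t^a\varphi_{t^{a+1}}=2Q_t\varphi_{\sqrt t}$, and $Q_t$ is symmetric. Hence

$$
G(t)-\widetilde G(t)=2\langle\varphi_{\sqrt t},Q_th\rangle .
$$

The definition of $A$ gives $\|\varphi_{\sqrt t}\|_p^q\le A^q/(1-\sqrt t)\le2A^q/(1-t)$. By Hölder's inequality and (4),

$$
\int_0^1|G-\widetilde G|^q\,dt
\le2(2A)^q\int_0^1\|Q_th\|_q^q\,\frac{dt}{1-t}
\le a\,(2A)^q=(4A)^q .
$$

Together with (5), this gives $\|G\|_{L^q(0,1)}\le4A+\frac12\|G\|_{L^q(0,1)}$. The norm is finite, so it is at most $8A$. ∎

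## 5. Proof of (c)

Let $p>2$. For $|z|=r<1$, put $x_j=2^j(1-r)$. Then

$$
(1-r)^{1/q}|\Phi(z)|\le\sum_jx_j^{1/q}e^{-x_j}
\le\sum_{x_j\le1}x_j^{1/2}+\sum_{x_j>1}x_j^{-1}<6,
$$

because the last two sums are geometric. Thus $A(\Phi)\le6$.

For an integer $J>p$, let $f_J(z)=(1-z)^{1/J-1/p}$. For $|\theta|\le\pi$ we have $|1-re^{i\theta}|\ge|\sin(\theta/2)|\ge|\theta|/\pi$, so

$$
\|f_J\|_p^p\le\int_0^1x^{p/J-1}\,dx\le J .
$$

The function $f_J$ is positive and increasing on $[0,1)$. Let $n=2^j$ with $2\le j\le J$. Keeping only the interval $[1-1/n,1)$, we see from (2) that the $n$th Taylor coefficient of $T_\Phi f_J$ is

$$
n^{1/q}\int_0^1t^nf_J(t)\,dt
\ \ge\ n^{1/q}\cdot\frac1n\Big(1-\frac1n\Big)^n n^{1/p-1/J}
\ \ge\ \frac14\,n^{-1/J}\ \ge\ \frac18 .
$$

So $J-1$ of the coefficients are at least $1/8$. By Parseval's identity,

$$
\|T_\Phi\|\ \ge\ \frac{\|T_\Phi f_J\|_p}{\|f_J\|_p}\ \ge\ \frac{\|T_\Phi f_J\|_2}{J^{1/p}}\ \ge\ \frac{\sqrt{J-1}}{8J^{1/p}} .
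$$

The right side tends to infinity with $J$, since $p>2$. This proves (c) and completes the proof of the theorem. ∎

## 6. Remarks and credits

**An explicit witness.** For $p>2$, the series $f=\sum_{2^\ell>p}\ell^{-2}2^{-\ell/p}f_{2^\ell}$ converges in $H^p$. All its terms have positive moments, so

$$
\|T_\Phi f\|_2\ge\tfrac18\,\ell^{-2}2^{-\ell/p}\sqrt{2^\ell-1}
$$

for every large $\ell$. Hence $\Phi*\mathcal Hf$ is not even in $H^2$. Any primitive $g$ of $\Phi$ lies in $\Lambda(p,1/p)$ and satisfies $\mathcal H_gf\notin H^p$.

**The bilinear criterion.** Guo and Tang [4, Theorem 3.2] also express boundedness through

$$
\mathfrak B_p(g)=\sup\Big|\sum_{n,j\ge0}\frac{\widehat{g'}(j)\,\widehat f(n)\,\overline{\widehat h(j)}}{n+j+1}\Big|,
$$

where the supremum is over analytic polynomials with $\|f\|_p=\|h\|_q=1$. By (2), the sum is the coefficient pairing of $\mathcal H_gf$ with $h$. This pairing identifies $(H^q)^*$ with $H^p$, with equivalent norms [2, Chapter 7]. Density of the polynomials and continuity of the moments then give $\mathfrak B_p(g)\asymp\|\mathcal H_g\|$. This duality is not used in the proof of the theorem.

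**Sources of the ideas.** The kernel $(1-rz)^{-2}$ is the test function used in [3]. The extra factor $z^{N-1}$ is what makes the error in (3) small.

The lemma is a finite-difference version of an inequality of Littlewood and Paley [5]. Other short proofs of that inequality are in [6] and [9]. Passing from $L^2$ and $L^\infty$ to $L^q$ by truncation is the classical device of Marcinkiewicz interpolation. Estimate (5) plays the role of Hardy's inequality, and the choice $a=2^q$ keeps the constant bounded as $p\to1$.

The symbol $\Phi$ is that of [4]. Measuring its images in $H^2$ is also the approach of [8].
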